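# Convergence of the acceptance profile of invasion percolation at $p_c$ in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invasion percolation grows a cluster from the origin of $\mathbb Z^2$ by repeatedly adding the boundary edge of least weight. Its acceptance profile $a_n(p)$ is the proportion of edges of weight $p$, among those seen by time $n$, that have been invaded. Bock and Damron proved that $a_n(p_c)$ stays away from $0$ and $1$, and left open whether it converges. We prove that it does. The limit is the mean of a limit law for the last time at which an edge of weight above $p_c$ is invaded. The proof takes as input the recent convergence of critical bond percolation loops to $\mathrm{CLE}_6$. Without that input, we determine the width of the window in which the profile falls from $1$ to $0$.

## 1. Introduction

### 1.1 The model

Give the edges of $\mathbb Z^2$ independent weights $\omega(e)$, uniform on $[0,1]$. Let $G_0$ consist of the origin. Write $\partial G_n$ for the set of edges that are not in $G_n$ but have an endpoint in it, and form $G_{n+1}$ by adding the edge of $\partial G_n$ with the least weight. This process is *invasion percolation*, and $G=\bigcup_nG_n$ is the invaded region.

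The process tunes itself to the critical point $p_c=1/2$ of Bernoulli percolation. The acceptance profile $a_n(p)$ of Wilkinson and Willemsen [WW], defined in Section 1.2, measures this tuning. Chayes, Chayes and Newman [CCN] proved that
$$a_n(p)\to1\ \text{ for }p<p_c,\qquad a_n(p)\to0\ \text{ for }p>p_c.\tag{1.1}$$
Bock and Damron [BD] showed that $0<\liminf a_n(p_c)\le\limsup a_n(p_c)<1$, and posed the existence of the limit as an open problem. We know of no later progress on this problem, and our main theorem answers it.

Let $g_n(p)$ be the last time $k\le n$ at which an edge of weight greater than $p$ is invaded, or $0$ if there is none.

**Theorem 1.1.** *The limit $a_*=\lim_{n\to\infty}a_n(p_c)$ exists and lies in $(0,1)$. Moreover, $g_n(p_c)/n$ converges in law to a random variable with mean $a_*$.*

The proof depends on one recent result, the convergence of the critical loop ensemble on $\mathbb Z^2$, from the 2026 preprint [O]. We state it as Theorem A below and use it only in Section 2.7. Our second theorem does not depend on it, and extends the bounds of [BD] to the whole transition region. The scale $\delta_n$ is defined in (1.2).

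**Theorem 1.2.** *Let $p_n\in(0,1)$ and $\lambda_n=(p_n-p_c)/\delta_n$. Then $a_n(p_n)\to0$ if and only if $\lambda_n\to+\infty$, and $a_n(p_n)\to1$ if and only if $\lambda_n\to-\infty$.*

The arm exponents in [O] give $\delta_n=n^{-36/91+o(1)}$. Our proof determines $a_*$ from $\mathrm{CLE}_6$, but gives no closed form for it. We also do not prove convergence of $a_n(p_c+\lambda\delta_n)$ for $\lambda\ne0$.

The time intervals between invasions of edges above a given level are the bursts, or avalanches, of the physics literature [RG]. The closest rigorous work is that of Garban, Pete and Schramm, following a proposal in [CFN]. On the triangular lattice they constructed pivotal and cluster measures [GPS1], the near-critical scaling limit [GPS2], and the scaling limit of the invasion tree [GPS3]; see also [CCK, Y]. They point out that their coupling results and near-critical limits persist on $\mathbb Z^2$ along subsequences.

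We borrow two of their ideas: the $L^2$ approximation of microscopic counts by counts of squares, and the induction in Lemma 2.3. Lemma 2.9 is a version of the coupling property of [GPS1], which has antecedents in [K1, DS]. We prove the square-lattice statements that we need. The further work here is to follow the invasion in its own time, the number of edges invaded, and to express the profile in those terms.

### 1.2 Acceptance profile and loops

An edge is *checked* at the first time $k$ that it belongs to $\partial G_k$. Let $L_n$ be the number of edges checked by time $n$, so $n\le L_n\le3n+4$. Listed in the order of checking, the weights are independent and uniform. Hence the expected number of checked edges with weight in $(p,p+\epsilon]$ is $\epsilon\,\mathbb EL_n$, and the profile of [CCN, BD] is
$$a_n(p)=\lim_{\epsilon\downarrow0}\frac{\mathbb E\,\#\{e\in G_n:\ p<\omega(e)\le p+\epsilon\}}{\epsilon\,\mathbb EL_n}.$$

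An edge is *$p$-open* if $\omega(e)\le p$ and *$p$-closed* otherwise. When no level is named, the level is $p_c$. A *cluster* is a connected component of open edges, possibly a single vertex, and $|D|$ is the number of open edges of a cluster $D$. A *dual path* is a path of the dual lattice that crosses only closed edges. Clusters and dual clusters are separated by loops on the medial lattice.

**Theorem A** ([O], part (ii) of the main theorem, with $q=1$). *The collection of all these loops, scaled by $1/r$, converges in law as $r\to\infty$ to the nested whole-plane $\mathrm{CLE}_6$, which is Möbius invariant. Here two collections are $\epsilon$-close if a partial bijection covers all loops of spherical diameter greater than $\epsilon$ and pairs loops at uniform spherical distance at most $\epsilon$, up to reparametrization.*

### 1.3 Notation and outline of the paper

Distances are in the supremum norm. Let $B(z,r)=z+[-r,r]^2$ and $B(r)=B(0,r)$. The annulus $\mathrm{Ann}(r,s)$ consists of the edges of $B(s)$ that are not edges of $B(r)$. Radii are rounded to integers when necessary. Clusters of a box or annulus are formed using only its own edges. A cluster of an annulus is *crossing* if it meets both boundaries.

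Let $\alpha_j(r,s)$ be the probability that $\mathrm{Ann}(r,s)$ has at least $j$ crossing clusters. We set it equal to $1$ if $s\le r$, and write $\alpha_j(s)=\alpha_j(1,s)$. Thus $\alpha_1$ is the one-arm probability and $\alpha_2$ is the alternating four-arm probability.

Fix an edge $e_0$ at the origin, and let $\pi(R)$ be the probability that it is open and connected to $\partial B(R)$. Put
$$V(R)=R^2\pi(R),\qquad \delta(R)=\frac1{R^2\alpha_2(R)},\qquad R_n=\min\{R:V(R)\ge n\},\qquad \delta_n=\delta(R_n).\tag{1.2}$$
Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

Section 2.1 collects standard estimates and relates $a_n$ to $g_n$. Section 2.2 proves Theorem 1.2, and Section 2.3 controls the edges with weight slightly above $p_c$. In Section 2.4 we deduce Theorem 1.1 from two propositions, which are proved in Sections 2.5–2.7.

## 2. Proofs of the theorems

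### 2.1 Preliminaries

We use the FKG inequality and the following known facts about bond percolation on $\mathbb Z^2$.

1. *RSW and stability* [K2, N]. Let $L(p)$ be the finite-size scaling correlation length, with $L(p_c)=\infty$. On scales $s\le ML(p)$, rectangles of fixed shape have $p$-open crossings, and $p$-closed dual crossings, with probability bounded below. Also, $\mathrm{Ann}(r,s)$ has a $p$-open crossing with probability $\asymp\alpha_1(r,s)$. The constants depend only on $M$ and the shape.

2. *Scaling relation and exponential decay* [K2, N]. Near $p_c$ one has $|p-p_c|L(p)^2\alpha_2(L(p))\asymp1$, and crossings of the subcritical type decay exponentially on the scale $L(p)$. We use two consequences.
   - If $|p-p_c|\le\Lambda\delta(R)$, then $L(p)\ge c(\Lambda)R$.
   - Given $\rho,K,\gamma>0$, for large $\Lambda$ and then large $R$, the following has probability at least $1-\gamma$. Every lattice path of diameter at least $\rho R$ that meets $B(KR)$ meets the infinite $(p_c+\Lambda\delta(R))$-open cluster, and no such path is $(p_c-\Lambda\delta(R))$-open.

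3. *Quasi-multiplicativity* [K2, N, DMT]. For $j=1,2$ and $r\le u\le s$, we have $\alpha_j(r,u)\alpha_j(u,s)\asymp\alpha_j(r,s)$. Changing a radius by a bounded factor changes $\alpha_j$ by a bounded factor. Also $\pi(s)\asymp\alpha_1(s)$. The endpoints of $e_0$ lie in distinct clusters of $B(s)$ that both reach $\partial B(s)$ with probability $\asymp\alpha_2(s)$.

4. *Power bounds* [BK, DMT]. We have $c(r/s)^{1/2}\le\alpha_1(r,s)\le C(r/s)^c$ and $\alpha_2(r,s)\ge c(r/s)^{2-c}$. Hence, for $j=1,2$ and $s\le R$,
$$\sum_{2^k\le s}4^k\alpha_j(2^k)\le Cs^2\alpha_j(s)\le C(s/R)^cR^2\alpha_j(R).\tag{2.1}$$
Exploring crossing clusters one at a time gives $\alpha_{j+k}\le\alpha_j\alpha_1^k$. So for $s\ge2r$, the number $\mathcal N$ of crossing clusters of $\mathrm{Ann}(r,s)$ satisfies
$$\mathbb E\tbinom{\mathcal N}{j}\le C\alpha_j(r,s),\qquad \mathbb E\big[\tbinom{\mathcal N}{j};\mathcal N>j\big]\le C\alpha_1(r,s)\alpha_j(r,s).\tag{2.2}$$

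5. *Half-plane arms* [N, DMT]. Three arms of alternating types cross a half-annulus with radii $r<s$ with probability at most $C(r/s)^2$.

6. *Prescribed landing* [K2, N, DMT]. Let $T_1=[4u,8u]\times[-u,u]$, and let $T_2,T_3,T_4$ be its successive rotations by a right angle. Let $\mathcal O(u,s)$ be the event that the inner short side of each $T_i$ is joined to $\partial B(s)$ within $T_i\cup\mathrm{Ann}(8u,s)$, by an open path for odd $i$ and a dual path for even $i$. Then $\mathbb P(\mathcal O(u,s))\ge c\alpha_2(u,s)$ for large $u$ and $s\ge16u$.

7. *Invaded volume* [J]. The number $S(r)$ of edges of $G$ in $B(r)$ satisfies $\mathbb ES(r)\le CV(r)$. By item 4, $\mathbb ES(\rho R)\le C\rho^{3/2}V(R)$ for $\rho\le1$.

**Lemma 2.1.** *The function $p\mapsto a_n(p)$ is nonincreasing, and*
$$\sup_{0<p\le3/4}\big|a_n(p)-\mathbb Eg_n(p)/n\big|\to0.$$
*The number $N_n$ of closed edges in $G_n$ satisfies $\mathbb EN_n=o(n)$.*

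*Proof.* Condition on the first $n$ invaded edges, their order and their weights. For $e\in\partial G_n$, let $M_e$ be the largest weight invaded after $e$ was checked and up to time $n$, or $0$ if there is none. The only constraint on $\omega(e)$ is $\omega(e)>M_e$, so it is uniform on $(M_e,1)$. Therefore
$$(1-a_n(p))\,\mathbb EL_n=\mathbb E\sum_{e\in\partial G_n}\frac{\mathbf 1\{M_e\le p\}}{1-M_e}=\frac{\mathbb E\,\#\{e\in\partial G_n:M_e\le p<\omega(e)\}}{1-p}.$$
The middle expression gives monotonicity.

Put $g=g_n(p)$. The edges counted on the right are exactly the $p$-closed edges checked at times $g,\dots,n$. Consider the difference between $(1-p)i$ and the number of $p$-closed edges among the first $i$ checked. By Doob's inequality, its largest absolute value over $i\le3n+4$ has mean $O(\sqrt n)$. Thus, with $L_{-1}=0$ and uniformly in $p\le3/4$,
$$a_n(p)\,\mathbb EL_n=\mathbb EL_{g-1}+O(\sqrt n).\tag{2.3}$$

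Let $A_n$ be the number of open edges in $\partial G_n$. By (1.1) and bounded convergence,
$$\mathbb EN_n=\mathbb EL_n\int_{1/2}^1a_n=o(n),\qquad \mathbb EA_n=\mathbb EL_n\int_0^{1/2}(1-a_n)=o(n).$$
The number of open checked edges is $n-N_n+A_n$, and it is also $L_n/2+O(\sqrt n)$ in $L^1$. So $L_n/n\to2$ in $L^1$. Since $L_k$ is monotone in $k$, this gives $\mathbb E\max_{k\le n}|L_k-2k|=o(n)$. Insert this in (2.3). ∎

**Lemma 2.2.** *(a) If $r$ is large and $r\le L(p)$, then with probability at least $c$, $\mathrm{Ann}(r,2r)$ contains a $p$-open circuit around the origin that is connected within the annulus to at least $cV(r)$ $p$-open edges.*

*(b) Given $\gamma>0$, there is $K$ such that for large $R$, with probability at least $1-\gamma$, there is an open circuit around $B(R)$ whose cluster has at least $3V(R)$ edges and lies in $B(KR/2)$.*

*Proof.* Count the $p$-open edges of $\mathrm{Ann}(4r/3,5r/3)$ that have a $p$-open connection to distance $r/4$. By items 1 and 3 and (2.1), the count has mean at least $cV(r)$ and second moment at most $C\sum_{e,f}\alpha_1(|e-f|)\alpha_1(r)\le CV(r)^2$. So it exceeds $cV(r)$ with probability at least $c$. By RSW and FKG, we may also require a connected net of $p$-open crossings in $\mathrm{Ann}(r,2r)$ that contains a circuit and meets all these connections. This proves (a).

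For (b), apply (a) in many disjoint annuli whose radii satisfy $cV(r)\ge3V(R)$. Then use RSW to find a dual circuit further out. ∎

### 2.2 The critical window

*Proof of Theorem 1.2.* Put $R=R_n$, so that $V(R)\asymp n$, and let $p_\pm=p_c\pm\Lambda\delta_n$. By Lemma 2.1, it suffices to prove the following four statements.

*For fixed $\Lambda$, $\liminf\mathbb Eg_n(p_+)/n>0$.* Take $\rho$ so small that $4\rho R\le L(p_+)$. With probability at least $c_0$, independent of $\rho$, the event of Lemma 2.2(a) occurs at level $p_c$ in $\mathrm{Ann}(\rho R,2\rho R)$ and there is a $p_+$-closed dual circuit around the origin in $\mathrm{Ann}(2\rho R,4\rho R)$.

The invasion exhausts the cluster of the open circuit before it first crosses the dual circuit. That crossing happens by time $S(4\rho R)$. By item 7, for small $\rho$ this time is at most $n$ except with probability $c_0/2$. Hence $g_n(p_+)\ge cV(\rho R)\ge c(\rho)n$ with probability at least $c_0/2$.

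*For fixed $\Lambda$, $\limsup\mathbb Eg_n(p_-)/n<1$.* Choose $r_0\asymp R$ with $r_0\le L(p_-)$. Apply Lemma 2.2(a) in a bounded number of disjoint translates of $\mathrm{Ann}(r_0,2r_0)$, and join the circuits by RSW and FKG. With probability at least $c(\Lambda)$, we obtain a $p_-$-open circuit in $\mathrm{Ann}(r_0,2r_0)$ whose $p_-$-open cluster has more than $n$ edges.

For small $\rho$, add a $p_-$-open circuit in $\mathrm{Ann}(\rho R,2\rho R)$ and a $p_-$-open crossing of $\mathrm{Ann}(\rho R,2r_0)$. The resulting event has probability at least $c\rho^{1/2}$. On it, no $p_-$-closed edge is invaded between the first visit to the inner circuit and time $n$, so $g_n(p_-)\le S(2\rho R)$. By item 7,
$$\mathbb P(g_n(p_-)\le n/2)\ge c\rho^{1/2}-C\rho^{3/2},$$
which is positive for small $\rho$.

*As $\Lambda\to\infty$, $\limsup_n\mathbb Eg_n(p_+)/n\to0$.* Fix $\rho$. By item 2, with probability close to $1$ the invasion meets the infinite $p_+$-open cluster by the time it reaches $\partial B(\rho R)$. Then $g_n(p_+)\le S(\rho R)$. Use item 7 and let $\rho\to0$.

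*As $\Lambda\to\infty$, $\liminf_n\mathbb Eg_n(p_-)/n\to1$.* The edges invaded after time $g_n(p_-)$ and up to time $n$ lie in a single $p_-$-open cluster. Choose $K$ by Lemma 2.2(b), so that $G_n\subset B(KR)$ with probability close to $1$, and fix $\rho$. By item 2, for large $\Lambda$ that cluster has diameter at most $\rho R$ with probability close to $1$.

In this case $(n-g_n(p_-))^2$ is at most the number of ordered pairs of open edges of $B(KR)$ that are connected and within distance $\rho R$. By item 4, this number has mean at most
$$C(K)R^2\sum_{d\le\rho R}d\,\alpha_1(d)^2\le C(K)\rho n^2.$$
Let $\rho\to0$. ∎

### 2.3 Edges slightly above $p_c$

Fix $\Lambda$ and $K$, let $R$ be large, and put $t=\Lambda\delta(R)$. Call an edge *sprinkled* if $p_c<\omega(e)\le p_c+t$. An *intermediate configuration* is obtained from the critical one by opening some sprinkled edges.

Let $W_z(r,s)$ be the event that some intermediate configuration has at least two crossing clusters in $z+\mathrm{Ann}(r,s)$. It is the sure event if $s\le r$. An edge used as a center stands for one of its endpoints. The next lemma and its proof are adapted from [GPS2, Lemma 8.4].

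**Lemma 2.3.** *For $1\le r\le s\le R$, we have $\mathbb P(W_z(r,s))\le C(\Lambda)\alpha_2(r,s)$.*

*Proof.* Write $b(i,l)=\mathbb P(W_0(2^i,2^l))$. We may assume $l\ge i+4$. Let $A=\mathrm{Ann}(2^i,2^l)$ and $A'=\mathrm{Ann}(2^{i+1},2^{l-1})$.

Suppose that an intermediate configuration has two crossing clusters in $A$, while the critical configuration has fewer than two in $A'$. Then one of the two clusters, say $\mathcal K$, contains no open crossing of $A'$. Starting from the critical configuration, open the sprinkled edges of $\mathcal K$ one at a time, beginning with those outside $A'$. Let $f$ be the edge that first creates a crossing of $A$ within $\mathcal K$. Then $f\in A'$, say $f\in\mathrm{Ann}(2^k,2^{k+1})$.

Just before $f$ is opened, its endpoints lie in different clusters of $A$, one reaching each boundary. So $W_f(1,2^{k-2})$ occurs, as do $W_0(2^i,2^{k-1})$ and $W_0(2^{k+2},2^l)$. These events and the weight of $f$ involve disjoint sets of edges. Hence
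$$b(i,l)\le\alpha_2(2^{i+1},2^{l-1})+Ct\sum_{k=i+1}^{l-2}4^k\,b(0,k-2)\,b(i,k-1)\,b(k+2,l).$$

Induct on $l$, and for fixed $l$ downward on $i$. If each $b$ on the right is at most $M$ times the corresponding $\alpha_2$, then item 3 and (2.1) give
$$b(i,l)\le C_0\,\alpha_2(2^i,2^l)\big(1+M^3\Lambda(2^l/R)^c\big).$$
With $M=2C_0$, the induction closes as long as $2^l\le c(\Lambda)R$. The remaining cases follow by shrinking the annulus. ∎

**Lemma 2.4.** *Fix $\rho\in(0,1)$ and let $\epsilon<\rho/100$. The following hold for large $R$, with constants depending on $\Lambda,K,\rho$.*

*(a) With probability at least $1-C\epsilon^c$, whenever $D_0,\dots,D_k$ are distinct clusters in $B(KR)$, consecutive ones are joined by sprinkled edges, and $D_0,D_k$ have diameter at least $\rho R$, every $D_i$ has diameter at least $\epsilon R$.*

*(b) The expected number of open edges of $B(KR)$ whose cluster has diameter less than $\epsilon R$, and whose $(p_c+t)$-open cluster has diameter at least $\rho R$, is at most $C\epsilon^cV(R)$.*

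*Proof.* (a) Choose one sprinkled edge between each pair of consecutive clusters. If we open all of them but one, the endpoints of that one lie in distinct clusters of diameter at least $\rho R$.

If some $D_i$ has diameter less than $\epsilon R$, then two of the chosen edges, $e$ and $f$, are at distance $d\le\epsilon R+1$. The events $W_e(1,d/4)$, $W_f(1,d/4)$ and $W_e(2d+4,\rho R/4)$ all occur. They are independent of each other and of $\omega(e),\omega(f)$. By Lemma 2.3 and item 3, the probability for given $e,f$ is at most $Ct^2\alpha_2(d)\alpha_2(R)$. By (2.1), the sum over $e,f$ is at most $C\epsilon^c$.

(b) Let $x$ be an endpoint of such an edge, and $D$ its cluster. Follow a $(p_c+t)$-open path from $x$ to distance $\rho R/2$. Let $f$ be the edge by which it leaves $D$ for the last time. Then $f$ is sprinkled and lies at distance $d\le\epsilon R+1$ from $x$.

Opening the rest of the path after $f$ shows that $W_f(1,d/4)$ occurs. Also, $x$ has an open connection to distance $d/4$, and $x+\mathrm{Ann}(2d+4,\rho R/4)$ has a $(p_c+t)$-open crossing. By independence, Lemma 2.3 and item 1, the probability is at most $Ct\alpha_2(d)\alpha_1(R)$. Sum over $f$ using (2.1), and then over $x$. ∎

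### 2.4 Existence of the limit

Fix $K\ge2$, $\epsilon\in(0,1)$ and an odd integer $m\ge8/\epsilon$, and let $R=mr$. Tile the plane with the *squares* $B(2rz,r)$, $z\in\mathbb Z^2$. For a cluster $D$, let $\hat D$ be the union of the squares that it meets. Put
$$\mathcal V=\{D:\ \hat D\subset B(KR),\ \operatorname{diam}\hat D\ge\epsilon R\}.$$
Note that $\operatorname{diam}D\ge\operatorname{diam}\hat D-4r$.

Let $X(D)=|D|$, and let $X(D,D')$ be the number of edges joining two distinct clusters $D,D'$. Let $Y(D)$ be the number of squares met by $D$, and $Y(D,D')$ the number met by both. The first proposition says that $X$ is nearly proportional to $Y$. The second gives the convergence of $Y$.

**Proposition 2.5.** *Let $\beta_1=8r^2\pi(R)/\alpha_1(r,R)$. There is a deterministic $\beta_2=\beta_2(r,m)>0$ such that, for $j=1,2$ and every $\gamma>0$,*
$$\lim_{m\to\infty}\limsup_{r\to\infty}\mathbb P\Big(\sum_{\mathbf D}|X(\mathbf D)-\beta_jY(\mathbf D)|>\gamma R^2\alpha_j(R)\Big)=0,$$
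*where $\mathbf D$ ranges over the $j$-element subsets of $\mathcal V$.*

**Proposition 2.6.** *For fixed $m$, as $r\to\infty$, the probability $\alpha_1(r,mr)$ has a positive limit, and the multiset $\{\hat D/r:D\in\mathcal V\}$ converges in law.*

We first show how these imply the main theorem.

*Proof of Theorem 1.1.*

**Step 1: reduction to a process.** Let $H_n(u)=g_{\lfloor un\rfloor}(p_c)/n$. View it in the compact space of nondecreasing functions $[0,1]\to[0,1]$ with the $L^1$ distance. It suffices to prove that $H_n$ converges in law.

Indeed, the limit $H$ is then almost surely continuous at some deterministic $u\in(0,1)$, and $H_n(u)\to H(u)$ in law. Since $\lfloor un\rfloor$ takes every large integer value, $g_k(p_c)/k\to H(u)/u$ in law. Lemma 2.1 gives the convergence of $a_n(p_c)$ to the mean of this limit. Theorem 1.2 places that mean in $(0,1)$.

Given a small $\gamma>0$, we will construct a sequence $\tilde H_n$ that converges in law and satisfies
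$$\mathbb P(\|H_n-\tilde H_n\|_1>20\gamma)\le8\gamma\quad\text{for large }n.\tag{2.4}$$
The laws of $H_n$ are then Cauchy in the Prokhorov metric, and so converge.

For a finite sequence $\mathbf w$ of nonnegative numbers, let $H[\mathbf w](u)$ be its largest partial sum not exceeding $u$, or $0$ if there is none. If $\Delta=\sum|w_i-w_i'|$, then $H[\mathbf w'](u)\ge H[\mathbf w](u-\Delta)-\Delta$, and the same holds with $\mathbf w,\mathbf w'$ exchanged. Integration gives
$$\|H[\mathbf w]-H[\mathbf w']\|_1\le4\Delta.\tag{2.5}$$

**Step 2: choice of parameters.** Given $n$ and $m$, let $r$ be the least integer with $V(mr)\ge n$, and put $R=mr$. Since $\pi$ is nonincreasing, $V(R)/n\to1$. Choose parameters in the order below, so that each event has probability at least $1-\gamma$ for large $n$. The first six choices do not depend on $m$.

- **(E1)** Choose $\rho_0<1/4$ so that $S(2\rho_0R)\le\gamma n$ (item 7).
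- **(E2)** Choose $\rho_1<\rho_2<\rho_0/2$ so that $\mathrm{Ann}(\rho_1R,\rho_2R)$ and $\mathrm{Ann}(2\rho_2R,\rho_0R)$ contain open circuits around the origin (RSW). Call the second circuit $\mathcal C_*$ and its cluster $D_*$.
- **(E3)** Choose $K$ so that there is an open circuit $\mathcal C^*$ around $B(R)$ whose cluster $D^*$ lies in $B(KR/2)$ and has at least $2n$ edges (Lemma 2.2). Require also that at most $\gamma n$ closed edges are invaded before $D^*$ is exhausted. This is possible because $S(KR)/n$ is tight and $\mathbb EN_k=o(k)$.
- **(E4)** Choose $\Lambda$ so that every cluster of diameter at least $\rho_1R/2$ that meets $B(R)$ meets the infinite $(p_c+t)$-open cluster, where $t=\Lambda\delta(R)$ (item 2).
- **(E5)** Choose $\rho<\rho_1$ so that at most $\gamma n$ open edges of $B(KR)$ have a cluster of diameter less than $\rho R$ and a $(p_c+t)$-open cluster of diameter at least $\rho_1R/2$ (Lemma 2.4(b)).
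- **(E6)** Choose $\epsilon<\rho$ so that the conclusion of Lemma 2.4(a) holds with $\rho/2$ in place of $\rho$.
- **(E7)** Choose $m$ so that the sum in Proposition 2.5 is at most $\gamma n$ for $j=1$ and at most $\gamma/t'$ for $j=2$, where $t'=-\log(1-2t)\asymp t$.

**Step 3: a finite model.** In a rooted graph with distinct edge values, the *Prim order* is the order in which the invasion rule reaches the vertices.

Let $\mathcal G$ be the graph whose vertices are the clusters. Join $D$ and $D'$ when $X(D,D')>0$, with value
$$\zeta(D,D')=\min\{-\log(2-2\omega(e)):e\text{ joins }D\text{ and }D'\}.$$
The invasion exhausts each cluster it touches before taking another closed edge. It therefore reaches clusters in the Prim order of $\mathcal G$, rooted at the cluster of the origin.

Given the critical configuration, the $\zeta(D,D')$ are independent exponentials with rates $X(D,D')$. Call an edge of $\mathcal G$ *cheap* if its value is at most $t'$. This happens exactly when a sprinkled edge joins the two clusters.

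The model has vertex set $\mathcal V$ and independent exponential values $\tilde\zeta(D,D')$ with rates $\beta_2Y(D,D')$. A zero rate means that there is no edge. Its root $D_o$ is chosen uniformly among those $D\in\mathcal V$ for which $\hat D$ meets $B(\rho_2R)$ and has diameter at least $\rho_1R$.

Call $D\in\mathcal V$ *heavy* if $\operatorname{diam}\hat D\ge\rho R$ and $\hat D\not\subset B(2\rho_0R)$. Give heavy clusters mass $\beta_1Y(D)/n$, and all others mass $0$. Let $\tilde{\mathbf w}$ list the masses of the root's component in Prim order, and put $\tilde H_n=H[\tilde{\mathbf w}]$. If there is no eligible root, put $\tilde H_n=0$.

Multiplying all rates by a constant does not change the law of the Prim order, so $\beta_2$ plays no role in the law of $\tilde H_n$. That law depends only on the multiset in Proposition 2.6 and on
$$\frac{\beta_1}{n}=\frac{8V(R)}{n\,m^2\alpha_1(r,mr)},$$
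which converges. By (2.5), $\tilde H_n$ converges in law.

**Step 4: the orders agree.** Exponentials with rates $x$ and $y$, truncated at $t'$, are at total variation distance at most $t'|x-y|$. On (E7) we can therefore couple the values so that $\zeta\wedge t'=\tilde\zeta\wedge t'$ for all pairs in $\mathcal V$, except with conditional probability $\gamma$.

Assume this equality and (E1)–(E7), which together have probability at least $1-8\gamma$. We claim that the invasion and the model reach the same heavy clusters in the same order, up to and including the heavy cluster $D^*$.

By (E2) a root exists, and it either equals $D_*$ or lies inside $\mathcal C_*$. No heavy cluster lies inside $\mathcal C_*$. Every path of $\mathcal G$ from inside $\mathcal C_*$ to outside it passes through $D_*$. So moving the root of $\mathcal G$ to $D_o$ does not change the Prim order of the clusters that are not inside $\mathcal C_*$.

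Consider the finite graph formed by $D^*$, the clusters inside $\mathcal C^*$, and the cheap edges between them. Let $\mathcal G_1$ be the component of $D_o$ in this graph. By (E4) it contains $D^*$. Hence the Prim orders from $D_o$ in $\mathcal G$ and in $\mathcal G_1$ agree up to $D^*$.

In the minimal spanning tree of $\mathcal G_1$, let $\mathcal T$ be the union of the paths from $D_o$ to the heavy clusters. By (E6), all vertices of $\mathcal T$ belong to $\mathcal V$.

An edge lies in the minimal spanning forest exactly when it is not the largest edge of any cycle. So if a subgraph of $\mathcal G_1$ contains $\mathcal T$, then its minimal spanning forest contains $\mathcal T$. The invasion rule reaches new vertices only along that forest. In any such subgraph, it therefore reaches the vertices of $\mathcal T$ in the Prim order of $\mathcal T$ itself.

Apply this to $\mathcal G_1$ and to its restriction to $\mathcal V$. That restriction contains a cheap path from $D_o$ to $D^*$. Until it reaches $D^*$, the model therefore uses only cheap edges, on which $\tilde\zeta=\zeta$, and follows the Prim order of the restriction. This proves the claim.

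**Step 5: the times agree.** Starting from time $0$, list the gaps between successive times at which a closed edge is invaded. Stop with the gap in which $D^*$ is invaded. Divide by $n$ and call the resulting sequence $\mathbf w$, so that $H_n=H[\mathbf w]$.

A gap has length $1+|D|$ if the cluster $D$ is invaded during it, and length $1$ if no new cluster is. We compare $\mathbf w$ with $\tilde{\mathbf w}$, also stopped at $D^*$.

- The terms equal to $1$ total at most $\gamma n+1$, by (E3).
- Non-heavy clusters contained in $B(2\rho_0R)$ contribute at most $\gamma n$, by (E1).
- Any other non-heavy cluster invaded before $D^*$ has diameter less than $\rho R$ and belongs to $\mathcal G_1$. These contribute at most $\gamma n$, by (E5).
- Replacing $|D|$ by $\beta_1Y(D)$ for heavy clusters costs at most $\gamma n$, by (E7).

By Step 4, after inserting zeros the two sequences differ by at most $5\gamma$ in $\ell^1$. Both have sum greater than $1$, so stopping at $D^*$ has no effect on $[0,1]$. Now (2.5) gives (2.4). ∎

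### 2.5 Loss of memory across scales

We prepare for Proposition 2.5. The first lemma is a form of Kesten's arm separation [K2].

**Lemma 2.7.** *Given $\gamma>0$, there are $0<\kappa'<\kappa$ such that, for large $u$, the following event has probability at least $1-\gamma$. It depends only on $\mathrm{Ann}(u,3u)$.*

*(a) Each point $y$ where an open or dual crossing cluster of $\mathrm{Ann}(u,2u)$ meets the outer boundary is at distance at least $10\kappa u$ from the corners. It is joined within $B(y,\kappa u)$ to $\partial B(2u+\kappa'u)$ by a path of the same type.*

*(b) Suppose there are at least two open crossing clusters. For each open or dual crossing cluster $\mathcal K$, let $y_{\mathcal K}$ be its last point on the outer boundary in counterclockwise order. These points are at mutual distance at least $10\kappa u$.*

*Proof.* By the one-arm bound, choose $\kappa_0$ so that, with probability at least $1-\gamma/3$, no crossing cluster comes within $\kappa_0u$ of an outer corner.

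If two of the points in (b) are too close, we may take them to belong to consecutive clusters $\mathcal K,\mathcal K'$, which have opposite types. The counterclockwise side of $\mathcal K'$ is bordered by a crossing of the opposite type that ends next to $y_{\mathcal K'}$. This gives three alternating half-plane arms from radius $20\kappa u$ to radius $\kappa_0u/2$. By item 5 and a union bound along the boundary, the probability is at most $C\kappa^{-1}(\kappa/\kappa_0)^2$. Choose $\kappa<\kappa_0/100$ to make this at most $\gamma/3$.

Suppose the connection in (a) fails at $y$. Let $\ell$ be the nearby side of $B(2u+\kappa'u)$. Within $B(y,\kappa u)$, a path of the opposite type separates the cluster of $y$ from $\ell$, and it passes between $y$ and $\ell$. Its two halves and the arm from $y$ are three alternating arms in the half-plane bounded by $\ell$, from radius $3\kappa'u$ to radius $\kappa u/2$. The probability of this for some $y$ is at most $C(\kappa')^{-1}(\kappa'/\kappa)^2$, which is at most $\gamma/3$ for small $\kappa'$. ∎

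Part (a) and independence give $\pi(2u)-\pi(2u+\kappa'u)\le\gamma\pi(u)\le C\gamma\pi(2u)$. Consequently,
$$\pi(R-r)/\pi(R+r)\to1\quad\text{as }R\to\infty,\ r/R\to0.\tag{2.6}$$

Fix $j\in\{1,2\}$. Take a configuration in $B(u)$ and mark $j$ of its clusters, all meeting $\partial B(u)$. The associated *pattern at radius $u$* records the partition of $\partial B(u)$ into clusters and the unordered set of marked blocks.

Given a configuration in $\mathrm{Ann}(u,s)$, the pattern *survives to $s$* if the marked blocks extend to $j$ distinct clusters of $B(s)$ that meet $\partial B(s)$. It then determines a pattern at radius $s$. This defines substochastic matrices $P_{u,s}$ with $P_{u,v}P_{v,s}=P_{u,s}$.

Let $h_{u,s}(\sigma)$ be the survival probability of a pattern $\sigma$, so $h_{u,s}(\sigma)\le\alpha_j(u,s)$. We write $\|\cdot\|$ for the $\ell^1$ norm of a signed measure on patterns.

**Lemma 2.8.** *Given $q>0$, there are $c(q)>0$ and $M$ such that the following holds for large $u$ and $s\ge Mu$. If $h_{u,2u}(\sigma)\ge q$ and $h_{u,2u}(\tilde\sigma)\ge q$, then*
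$$\sum_{\sigma'}\min\{P_{u,Mu}(\sigma,\sigma'),P_{u,Mu}(\tilde\sigma,\sigma')\}\,h_{Mu,s}(\sigma')\ge c(q)\,\alpha_j(u,s).$$

*Proof.* Fix configurations in $B(u)$ realizing $\sigma$ and $\tilde\sigma$. Extend them independently in $\mathrm{Ann}(u,4u)$, and by one common configuration in $\mathrm{Ann}(4u,s)$. We first show that, for $s\ge16u$,
$$\mathbb P(\text{both patterns survive to }s)\ge c_1(q)\,\alpha_j(u,s).\tag{2.7}$$

For $j=1$, require in each configuration survival to $2u$, an open circuit in $\mathrm{Ann}(u,2u)$, and an open crossing of $\mathrm{Ann}(u,8u)$. In the common part, require an open circuit in $\mathrm{Ann}(4u,8u)$ and an open crossing of $\mathrm{Ann}(4u,s)$. All these events are increasing, so FKG gives (2.7).

Now let $j=2$. With probability at least $q/2$, the pattern $\sigma$ survives to $2u$ and the event of Lemma 2.7, with $\gamma=q/2$, occurs. A dual path in $B(2u)$ then separates the two marked clusters. It meets $B(u)$, since both marked clusters do. Its two ends and the two marked clusters thus give four crossing clusters of $\mathrm{Ann}(u,2u)$ of alternating types.

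Apply Lemma 2.7(a) at their four points $y_{\mathcal K}$. Round these points to a grid on $\partial B(2u)$ of spacing $\kappa u$, and attach to each grid point $z$ the rectangle $B(z,2\kappa u)\cap\mathrm{Ann}(2u,2u+\kappa'u)$. There are boundedly many choices. So there are deterministic rectangles $F_1,\dots,F_4$, in cyclic order and at mutual distance at least $\kappa u$, for which the following event $\mathcal F$ has probability bounded below in terms of $q$:

- one marked block is joined to the far side of $F_1$ within $B(2u)\cup F_1$, and the other to the far side of $F_3$ within $B(2u)\cup F_3$;
- a dual path in $B(2u)\cup F_2\cup F_4$ joins the far sides of $F_2$ and $F_4$.

Define $\tilde{\mathcal F}$ in the same way for the second configuration.

For each configuration, choose four disjoint corridors in $\mathrm{Ann}(2u,4u)$, of width comparable to $\kappa u$, leading from its rectangles $F_i$ to the rectangles $T_i$ of item 6. Let $\mathcal R$ be the event that, in both configurations and for each $i$, a lengthwise crossing of $F_i$ is joined to a transversal crossing of $T_i$ within $F_i$, $T_i$ and their corridor. These paths are to be open for odd $i$ and dual for even $i$. By RSW and FKG, $\mathbb P(\mathcal R)$ is bounded below in terms of $q$.

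Condition on all edges outside these rectangles and corridors. The events $\mathcal F$, $\tilde{\mathcal F}$, $\mathcal O(u,s)$ and $\mathcal R$ are increasing in the remaining edges with odd index $i$, and decreasing in those with even index. These are disjoint sets of variables, so FKG applies after reversing the latter. Since $\mathcal F$, $\tilde{\mathcal F}$ and $\mathcal O(u,s)$ are independent, the intersection of the four events has probability at least
$$\mathbb P(\mathcal F)\,\mathbb P(\tilde{\mathcal F})\,\mathbb P(\mathcal O(u,s))\,\mathbb P(\mathcal R)\ge c_1(q)\alpha_2(u,s).$$
On this intersection, in both configurations the marked blocks reach $\partial B(s)$ and a dual path separates them. This proves (2.7).

Suppose both patterns survive and $\mathrm{Ann}(4u,Mu)$ has exactly $j$ crossing clusters. Then each marked cluster of $B(Mu)$ contains exactly one of them. The pattern at radius $Mu$ is thus determined by the common annulus, and is the same in both configurations.

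The probability of more than $j$ crossing clusters there, together with at least $j$ in $\mathrm{Ann}(Mu,s)$, is at most $CM^{-c}\alpha_j(u,s)$. Choose $M$ to make this at most half the bound in (2.7). The sum in the lemma is at least the probability that the two patterns coincide at radius $Mu$ and survive to $s$, so the proof is complete. ∎

**Lemma 2.9.** *Given $\gamma,A>0$, there is $M'$ such that the following holds for $u\ge M'$ and $s\ge M'u$. Let $\mu,\nu$ be nonnegative measures on patterns at radius $u$ with*
$$\|\mu P_{u,s}\|=\|\nu P_{u,s}\|=1,\qquad \|\mu\|,\|\nu\|\le A/\alpha_j(u,s).$$
*Then $\|\mu P_{u,s}-\nu P_{u,s}\|\le\gamma$.*

*Proof.* For $u\le v\le s$, put $\Delta_v=(\mu-\nu)P_{u,v}$ and $\Phi(v)=\sum_\sigma|\Delta_v(\sigma)|h_{v,s}(\sigma)$. Then $\Phi$ is nonincreasing, $\Phi(u)\le2$, and $\Phi(s)=\|\Delta_s\|$. Suppose $\Phi(s)>\gamma$.

Since $\sum_\sigma\Delta_v(\sigma)h_{v,s}(\sigma)=0$, the integral of $h_{v,s}$ against each of the parts $\Delta_v^+$ and $\Delta_v^-$ exceeds $\gamma/2$. By item 3, each part has total mass at most $CA/\alpha_j(v,s)$.

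Let $2v\le s$. A pattern with $h_{v,2v}<q$ has $h_{v,s}\le Cq\alpha_j(v,s)$. Choose $q=q(\gamma,A)$ so that such patterns contribute at most $\gamma/4$ to either integral. Each of $\Delta_v^\pm$ then puts mass at least $\gamma/(4\alpha_j(v,s))$ on patterns with $h_{v,2v}\ge q$.

Pair this amount of positive mass with the same amount of negative mass, and apply $P_{v,Mv}$, with $M$ from Lemma 2.8. The common parts bounded below in that lemma cancel. Hence
$$\Phi(Mv)\le\Phi(v)-c(q)\gamma/2\qquad\text{whenever }Mv\le s.$$
If $M'$ is large, iterating this makes $\Phi$ negative, a contradiction. ∎

### 2.6 Counting squares

*Proof of Proposition 2.5.* Fix $j$ and write $\beta=\beta_j$. Constants may depend on $K$ and $\epsilon$.

Assign every edge to a square containing it, in a translation-invariant way, so that each square receives $8r^2$ edges. For a set $\mathbf D$ of $j$ clusters, let $X_Q(\mathbf D)$ be the part of $X(\mathbf D)$ coming from edges assigned to the square $Q$. Let $Y_Q(\mathbf D)$ be the indicator that all members of $\mathbf D$ meet $Q$. We use the same notation for clusters of a box.

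**Step 1: one square.** Take $Q=B(r)$ and $s\ge2r$. Define measures on patterns at radius $s$ by
$$\mu_s(\sigma)=\mathbb E\sum X_Q(\mathbf D),\qquad \nu_s(\sigma)=\mathbb E\sum Y_Q(\mathbf D).$$
The sums run over sets of $j$ clusters of $B(s)$ that meet $\partial B(s)$ and give the pattern $\sigma$ when marked. We have
$$\|\mu_s\|\asymp r^2\alpha_j(s),\qquad \|\nu_s\|\asymp\alpha_j(r,s).\tag{2.8}$$
The first estimate is item 3, and the upper bound in the second is (2.2). The lower bound in the second is immediate for $j=1$. For $j=2$, take $\mathcal O(r/8,s)$ and join its two dual arms through $B(r/2)$, using RSW and FKG as in Lemma 2.8.

For $2r\le u\le s$ we have $\mu_uP_{u,s}=\mu_s$. The measure $\nu_uP_{u,s}$ overcounts $\nu_s$ only when $\mathrm{Ann}(r,u)$ has more than $j$ crossing clusters. By (2.2),
$$\|\nu_uP_{u,s}-\nu_s\|\le C\alpha_1(r,u)\alpha_j(r,s).\tag{2.9}$$

Put $b(s)=\|\mu_s\|/\|\nu_s\|$. Apply Lemma 2.9 at $u=\sqrt{rs}$ to the normalized measures $\mu_u$ and $\nu_u$. Its hypotheses hold by (2.8). Together with (2.9), it gives
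$$\|\mu_s-b(s)\nu_s\|=o(\|\mu_s\|)\quad\text{as }r\to\infty\text{ and }s/r\to\infty.$$
For $s\le R$, apply $P_{s,R}$, whose row sums are at most $\alpha_j(s,R)$. By (2.8) and (2.9), we obtain $b(R)/b(s)\to1$.

For $j=2$, define $\beta_2=b(R)$. For $j=1$, (2.6) gives $\|\mu_R\|\sim8r^2\pi(R)$ and (2.2) gives $\|\nu_R\|\sim\alpha_1(r,R)$, so $b(R)\sim\beta_1$. In both cases $\beta\asymp r^2\alpha_j(r)$, and
$$\|\mu_s-\beta\nu_s\|=o(r^2\alpha_j(s))\quad\text{as }r\to\infty,\ s/r\to\infty,\ s\le R.\tag{2.10}$$

**Step 2: a two-square bound.** Let $\phi_0:[0,\infty)\to[0,1]$ be a nondecreasing Lipschitz function, equal to $0$ on $[0,\epsilon/4]$ and to $1$ on $[\epsilon/2,\infty)$. Put
$$\phi(\mathbf D)=\prod_{D\in\mathbf D}\phi_0(\operatorname{diam}D/R),\qquad Z_Q=X_Q-\beta Y_Q,\qquad U_Q=X_Q+\beta Y_Q.$$
By (2.2), the number of clusters in $B(KR)$ with diameter at least $\epsilon R/2$ has bounded mean, so $\#\mathcal V$ is tight. By Cauchy–Schwarz, it suffices to prove
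$$\sum_{Q,Q'\subset B(KR)}\mathbb E\sum_{\mathbf D}\phi(\mathbf D)Z_Q(\mathbf D)Z_{Q'}(\mathbf D)=o\big(R^4\alpha_j(R)^2\big)\tag{2.11}$$
as $r\to\infty$ and then $m\to\infty$. Here $\mathbf D$ ranges over all sets of $j$ clusters of the plane.

Consider the box of radius $s$ concentric with $Q$. Let $\bar U_Q(s)$ be the sum of $U_Q$ over sets of $j$ clusters of this box that reach its boundary. By (2.8), $\mathbb E\bar U_Q(s)\le Cr^2\alpha_j(s)$.

Let $d$ be $r$ plus the distance between the centers of $Q$ and $Q'$. We claim that
$$\mathbb E\sum_{\mathbf D:\,\phi(\mathbf D)>0}U_Q(\mathbf D)U_{Q'}(\mathbf D)\le Cr^4\alpha_j(d)\alpha_j(R).\tag{2.12}$$

If $d\ge20r$, the sum is at most $\bar U_Q(d/3)\bar U_{Q'}(d/3)$. It vanishes unless the annulus around $Q$ with radii $2d$ and $\epsilon R/10$ has $j$ crossing clusters, a condition that we omit if this annulus is empty. These three factors are independent, and item 3 gives (2.12).

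If $d<20r$, it is enough by Cauchy–Schwarz to treat $Q=Q'$. The same argument, applied to pairs of edges, bounds the contribution of $X_Q^2$ by
$$C\sum_{e,f\subset Q}\alpha_j(|e-f|)\alpha_j(R)\le Cr^4\alpha_j(r)\alpha_j(R).$$
By (2.2), the contribution of $\beta^2Y_Q$ is at most $C\beta^2\alpha_j(r,R)$, which has the same order. This proves (2.12).

Fix a small $\vartheta>0$. By (2.1), the sum of (2.12) over pairs with $d\le\vartheta R$ is at most $C\vartheta^cR^4\alpha_j(R)^2$. Its sum over all pairs is at most $CR^4\alpha_j(R)^2$.

**Step 3: distant squares.** Suppose $d>\vartheta R$. Put $s=\vartheta R/3$, and let $B$ be the box of radius $s$ concentric with $Q$. Define $\phi'$ like $\phi$, but using the diameters of the sets $D\setminus B$. Then $0\le\phi-\phi'\le C\vartheta\mathbf 1\{\phi>0\}$. So replacing $\phi$ by $\phi'$ in all these terms changes (2.11) by at most $C\vartheta R^4\alpha_j(R)^2$.

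Condition on the edges outside $B$. A pattern $\sigma$ on $\partial B$ determines whether its marked blocks lie in distinct clusters of the plane. If they do, it also determines the value of $\phi'Z_{Q'}$ on those clusters. Call this value $\Psi(\sigma)$, and put $\Psi(\sigma)=0$ otherwise. We have $|\Psi|\le\bar U_{Q'}(s)$, and this bound depends only on edges outside $B$.

The conditional expectation of $\sum_{\mathbf D}\phi'Z_QZ_{Q'}$ equals
$$\sum_\sigma\big(\mu_s(\sigma)-\beta\nu_s(\sigma)\big)\Psi(\sigma),$$
apart from an overcount in the $\nu_s$ term when more than $j$ clusters of $B$ join $Q$ to $\partial B$. By (2.2), this error is at most $C\beta\alpha_1(r,s)\alpha_j(r,s)\bar U_{Q'}(s)$.

Since $s/r=\vartheta m/3\to\infty$, (2.10) gives
$$\Big|\mathbb E\sum_{\mathbf D}\phi'Z_QZ_{Q'}\Big|=o\big(r^4\alpha_j(s)^2\big),$$
uniformly over these pairs. There are $O((R/r)^4)$ pairs, and $\alpha_j(s)\le C(\vartheta)\alpha_j(R)$. Their total is therefore $o(R^4\alpha_j(R)^2)$ for fixed $\vartheta$. Letting $\vartheta\to0$ proves (2.11). ∎

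### 2.7 From loops to clusters

*Proof of Proposition 2.6.* Consider the finitely many squares contained in $B(3KR)$. For each cluster that meets two disjoint such squares, record the set of those it meets. It suffices to prove that the multiset of records converges in law. Indeed, it determines $\{\hat D/r:D\in\mathcal V\}$. Since $m$ is odd, it also determines whether $B(r)$ is connected to $\partial B(mr)$. The limit of $\alpha_1(r,mr)$ is positive by RSW.

Each discrete loop $\ell$ is the outer boundary of one cluster, open or dual. Call this the *type* of $\ell$. Types alternate along successive nested loops. Up to one lattice step, the cluster of $\ell$ is the region inside $\ell$ and outside all the loops nested in $\ell$. A square is connected, so it is covered by the interiors of these nested loops only if it lies in one of them. Thus, up to changing the radius of a square $Q$ by two lattice steps,
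$$\text{the cluster of }\ell\text{ meets }Q\iff\ell\text{ meets }Q,\text{ or }\ell\text{ is the innermost loop surrounding }Q.\tag{2.13}$$

Rescale by $1/r$. By Theorem A and Skorokhod's theorem, we may assume that the loops converge almost surely. Say that a loop surrounds a point off it if its winding number there is nonzero. We use these basic almost sure properties of nested $\mathrm{CLE}_6$ [CN, MWW]:

- Only finitely many loops have spherical diameter above any given positive number.
- No loop passes through a given point, including $\infty$.
- Every loop surrounds an open set, and every bounded set is surrounded by a loop.
- For any two loops, some point lying on neither is surrounded by exactly one of them.

The distances from the center of a given square to the loops form a countable random set with a scale-invariant law. So almost surely none equals $1$, and no loop touches the square without entering its interior.

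Winding numbers are stable under uniform convergence. The properties above therefore show that the following data are eventually constant along matched loops, and are determined by the limit: whether a loop meets or surrounds each of our squares, and the nesting order of loops that surround a common point. Only finitely many loops are relevant, since a recorded cluster has rescaled diameter at least $2$. By (2.13), the records of open and dual clusters, taken together, converge.

It remains to identify the types. Let $\ell_*$ be the innermost loop surrounding $B(3Km)$ in the rescaled picture, and let $\tau_r$ be its type. Every relevant loop $\ell$ equals $\ell_*$ or lies inside it. Its type is determined by $\tau_r$ and the number of loops between it and $\ell_*$. This number is eventually constant, since it can be counted at a rational point surrounded by the limit of $\ell$.

Finally, passing to the dual configuration and translating by half a lattice diagonal preserves the law of critical percolation. This operation exchanges the types and moves the rescaled loops by $O(1/r)$. Every subsequential joint limit of the loops and $\tau_r$ is thus invariant under reversing the type. In such a limit, the type is a fair coin independent of the loops. The joint limit is therefore unique, and the records of open clusters converge in law. ∎
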